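# Buchsbaum theory for closures of parameter ideals in every characteristic, and the first tight Hilbert coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Quy characterized the unmixed excellent local rings of characteristic $p$ in which $e(\mathfrak q)-\ell(R/\mathfrak q^*)$ does not depend on the parameter ideal $\mathfrak q$. We extend their theorem to every Noetherian local ring and to the closure defined by any submodule of top local cohomology. This includes big Cohen–Macaulay closures and plus closure in mixed characteristic. For reduced $(S_2)$ rings of dimension at least two we add a new equivalent condition to their theorem: the first tight Hilbert coefficient $e_1^*(\mathfrak q)$ is constant. The same method proves the conjecture of Ma and Quy, arising from a question of Huneke, that an excellent reduced $(S_2)$ local ring with $e_1^*(\mathfrak q)=0$ is F-rational. Finally, we remove the weak F-nilpotence hypothesis from the Frobenius closure analogue when the residue field is perfect, and show that it cannot be removed in general.

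## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring of dimension $d\ge1$, and $H=H^d_{\mathfrak m}(R)$. The letter $\mathfrak q$ denotes an ideal generated by a system of parameters $x=x_1,\dots,x_d$. For a submodule $N\subseteq H$ put
$$\mathfrak q^N=\{r\in R:\ [r/x_1\cdots x_d]\in N\}.$$
Changing the generators multiplies these classes by a unit, so $\mathfrak q^N$ depends only on $\mathfrak q$. Define $T_N$ by the exact triangle
$$T_N\to \mathbf R\Gamma_{\mathfrak m}R\to (H/N)[-d]\xrightarrow{+1}.$$
Its cohomology is $H^i_{\mathfrak m}(R)$ in degrees $i<d$ and $N$ in degree $d$.

For $N=0$, the ideal $\mathfrak q^N$ is the limit closure $\mathfrak q^{\lim}$. If $R$ is excellent and equidimensional of characteristic $p$ and $N=0^*_H$, then $\mathfrak q^N=\mathfrak q^*$ and $T_N$ is the tight closure truncation of [BMS].

Fix a surjection from a regular local ring $(P,\mathfrak n)$ onto $\widehat R$. A complex *splits* if it is isomorphic in $D(P)$ to a complex of $k$-vector spaces. We always use this meaning of "quasi-isomorphic to a complex of $k$-vector spaces", also when quoting other papers. Section 7 explains why. Consider the conditions:

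1. $e(\mathfrak q)-\ell(R/\mathfrak q^N)$ is independent of $\mathfrak q$.
2. $\ell(\mathfrak q^N/\mathfrak q)$ is independent of $\mathfrak q$.
3. $\mathfrak m\,\mathfrak q^N\subseteq\mathfrak q$ for every $\mathfrak q$.
4. $T_N$ splits.

### Previous results

The case $N=0$ is classical Buchsbaum theory [Sch, SV, CL]. Ma and Quy [MQ1] proved that (1)–(4) are equivalent for tight closure when $R$ is unmixed and excellent of characteristic $p$. Huong, Long and Quy [HLQ] proposed studying an analogue in mixed characteristic.

Goel, Maddox, Miller, Quy and Simpson [GMMQS, Theorem A] treated Frobenius closure in unmixed excellent rings. They use $\mathfrak q^F+\mathfrak q^{\lim}$ in (1)–(3) and $N=0^F_H$ in (4). They proved (1)⇔(2), and proved all four conditions equivalent when $R$ is F-finite and weakly F-nilpotent. The latter means that Frobenius is nilpotent on $H^i_{\mathfrak m}(R)$ for $i<d$.

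Dubey, Quy and Verma [DQV] showed that the Ma–Quy conditions make $e_1^*(\mathfrak q)$ constant. Huneke asked whether $e_1^*(\mathfrak q)=0$ characterizes F-rationality. This fails without $(S_2)$ [DQV]. Ma and Quy [MQ2] proved $e_1^*(\mathfrak q)\ge0$ and conjectured a positive answer for $(S_2)$ rings, together with a version for big Cohen–Macaulay algebras. For tight closure the conjecture was known for Cohen–Macaulay rings [GMV], for rings satisfying (1)–(4) [DQV], and more generally for Buchsbaum rings [HLQ].

### New results

**Theorem A.** *Let $R$ be any Noetherian local ring of dimension $d\geq 1$, and $N\subseteq H$ any submodule.*

(a) *We have (4)⇔(3)⇒(2)⇒(1). Moreover, (2) holds if and only if (1) holds and $R$ is Buchsbaum.*

(b) *If $\operatorname{depth}R>0$, then (2), (3) and (4) are equivalent. If $\widehat R$ is unmixed, all four conditions are equivalent.*

(c) *In general, (1) holds if and only if (4) holds for $\widehat R/U$, where $U$ is the largest submodule of $\widehat R$ of dimension less than $d$.*

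The main theorem of [MQ1] is a special case of (b). The equivalence (3)⇔(4) without unmixedness is new even for tight closure. The depth hypothesis in (b) is necessary, by the last example of [MQ1].

For $\alpha\in\mathbb Z_{>0}^d$ write $\mathfrak q(\alpha)=(x_1^{\alpha_1},\dots,x_d^{\alpha_d})$, and write $\mathfrak q(n)=(x_1^n,\dots,x_d^n)$. Put
$$\mathfrak q^N_n=\bigcap_{|\alpha|=n+d-1}\mathfrak q(\alpha)^N .$$
For tight closure this is $(\mathfrak q^n)^*$ (Section 2). We show in Section 4 that it depends only on $\mathfrak q$, $N$ and $n$, and that there are integers $e_i^N(\mathfrak q)$ with
$$\ell(R/\mathfrak q^N_{n+1})=\sum_{i=0}^d(-1)^ie_i^N(\mathfrak q)\binom{n+d-i}{d-i}\qquad(n\gg0).$$

If $\widehat R$ is unmixed, let $S$ be its $S_2$-ification [HH2]. Then $H^d_{\mathfrak m}(S)=H$, and we define $T_N(S)$ as above with $S$ in place of $R$.

**Theorem B.** *Suppose that $\widehat R$ is unmixed and that $e_0^N(\mathfrak q)=e(\mathfrak q)$ for some $\mathfrak q$. Then $e_1^N(\mathfrak q)\geq0$ for all $\mathfrak q$, and:*

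(a) *$e_1^N(\mathfrak q)=0$ for some (equivalently, every) $\mathfrak q$ if and only if $S$ is Cohen–Macaulay and $N=0$.*

(b) *For $d\ge2$, $e_1^N(\mathfrak q)$ is bounded if and only if $T_N(S)$ has finite length cohomology.*

(c) *For $d\ge2$, $e_1^N(\mathfrak q)$ is independent of $\mathfrak q$ if and only if $T_N(S)$ splits.*

**Corollary 1.** *Let $R$ be an excellent reduced $(S_2)$ local ring of characteristic $p$.*

(a) *$R$ is F-rational if and only if $e_1^*(\mathfrak q)=0$ for some $\mathfrak q$.*

(b) *For $d\geq2$, $R$ is F-rational on the punctured spectrum if and only if $e_1^*(\mathfrak q)$ is bounded.*

(c) *For $d\ge2$, the four conditions of Ma and Quy hold if and only if $e_1^*(\mathfrak q)$ is independent of $\mathfrak q$.*

For an $R$-algebra $B$, write $I^B$ for the contraction of $IB$ to $R$, and $e_i^B(\mathfrak q)$ for the Hilbert coefficients of the filtration $(\mathfrak q^n)^B$.

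**Corollary 2.** *Let $\widehat R$ be reduced and $(S_2)$, of any characteristic. Let $B$ be a big Cohen–Macaulay algebra with $\mathfrak q^B\subseteq\overline{\mathfrak q}$ for all $\mathfrak q$. If $e_1^B(\mathfrak q)=0$ for some $\mathfrak q$, then $R$ is Cohen–Macaulay and $H\to H^d_{\mathfrak m}(B)$ is injective. That is, $R$ is $\mathrm{BCM}_B$-rational.*

Corollaries 1(a) and 2 prove the conjecture of [MQ2]. The condition on $B$ excludes degenerate cases such as $R=k[[u,v]]/(uv)$ and $B=R/(u)$.

**Theorem C.** *Let $R$ have characteristic $p$, with $\widehat R$ unmixed. Take $N=0^F_H$ in (4).*

(a) *With $(\mathfrak q^{\lim})^F$ in place of $\mathfrak q^N$ in (1)–(3), all four conditions are equivalent.*

(b) *With $\mathfrak q^F+\mathfrak q^{\lim}$ in place of $\mathfrak q^N$, we always have (1)⇔(2)⇒(4)⇒(3). All four are equivalent if $k$ is perfect or if $R$ is weakly F-nilpotent.*

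(c) *In (b), the implication (4)⇒(1) fails for some complete, reduced, equidimensional, F-finite ring of dimension two.*

The main tool is Proposition 4.1. It gives one finitely generated module over a Gorenstein ring that computes the closures of all powers of all parameter ideals. Ma and Quy applied Buchsbaum theory to the cokernel of a map $R\to F^e_*R$. We use instead a map into a free module over a Gorenstein cover. Embeddings of this kind appear in [G+, Theorem 2.5]; the new point is to prescribe the kernel on top local cohomology.

## 2. Preliminaries

For a sequence $y$ of length $s$, let $K^\bullet(y)$ be the Koszul complex in degrees $0,\dots,s$, and put $H^j(y;T)=H^j(K^\bullet(y)\otimes T)$.

For any module $M$ and any $N\subseteq H^d_{\mathfrak m}(M)$, define $T_N(M)$ by the same triangle as before. For a system of parameters $x$ we have $K^\bullet(x)\otimes\mathbf R\Gamma_{\mathfrak m}M\simeq K^\bullet(x)\otimes M$. The long exact sequence of the triangle therefore gives
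$$
\begin{aligned}
H^j(x;T_N(M))&=H^j(x;M)\qquad(j<d),\\
H^d(x;T_N(M))&=\ker\big(M/\mathfrak qM\to H^d_{\mathfrak m}(M)/N\big).
\end{aligned}\tag{2.1}
$$
In particular, $M/\mathfrak qM\to H^d_{\mathfrak m}(M)$ is injective if $H^i_{\mathfrak m}(M)=0$ for all $i<d$.

**Lemma 2.1.** *Let $A\to R$ be a surjection of $d$-dimensional Noetherian local rings. Let $M$ be an $A$-module whose local cohomology vanishes in degrees below $d$. Let $g:R\to M$ be $A$-linear, and put $N=\ker H^d_{\mathfrak m}(g)$. If $Q$ is a parameter ideal of $A$ and $\mathfrak q=QR$, then $g^{-1}(Q^nM)=\mathfrak q^N_n$ for all $n\ge1$.*

*Proof.* Let $Q=(x)$, and use the images of $x$ as generators of $\mathfrak q$. The injectivity just noted gives $g^{-1}(Q(\alpha)M)=\mathfrak q(\alpha)^N$. It remains to prove the parametric decomposition (compare [HRS])
$$Q^nM=\bigcap_{|\alpha|=n+d-1}Q(\alpha)M.$$
The inclusion $\subseteq$ is clear.

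Suppose $u$ lies in the intersection and $u\in Q^jM$ with $j<n$. Write $u=\sum_{|\beta|=j}x^\beta u_\beta$. Fix $\beta$ and let $\gamma=\beta+(1,\dots,1)$. Since $|\gamma|\le n+d-1$, we have $u\in Q(\gamma)M$. Every monomial of degree $j$ other than $x^\beta$ lies in $Q(\gamma)$, so $x^\beta u_\beta\in Q(\gamma)M$. Thus $[u_\beta/x_1\cdots x_d]=0$, and $u_\beta\in QM$. Hence $u\in Q^{j+1}M$, and induction finishes the proof. ∎

Take $A=R$ and an algebra $B$ with $H^i_{\mathfrak m}(B)=0$ for $i<d$. We obtain
$$(\mathfrak q^n)^B=\mathfrak q^N_n,\qquad N=\ker\big(H\to H^d_{\mathfrak m}(B)\big).\tag{2.2}$$
So Theorem A applies to $\mathfrak q^B$ for every big Cohen–Macaulay algebra. By Bhatt's theorem [Bh], it also applies to $B=R^+$ for a complete local domain of mixed characteristic.

Suppose $R$ is excellent and equidimensional of characteristic $p$, and let $B=\prod_{\mathfrak p\in\operatorname{Min}R}(R/\mathfrak p)^+$. Then $B$ is big Cohen–Macaulay [HH1]. By [Sm], $\mathfrak q^B=\mathfrak q^*$ for all $\mathfrak q$, and $N=0^*_H$. The inclusions
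$$(\mathfrak q^n)^B\subseteq(\mathfrak q^n)^*\subseteq\bigcap_{|\alpha|=n+d-1}\mathfrak q(\alpha)^*=\mathfrak q^N_n$$
and (2.2) show that $(\mathfrak q^n)^*=\mathfrak q_n^N$.

**Lemma 2.2.** *Let $A$ be a $d$-dimensional Noetherian local ring and $I$ a proper ideal. Let $a_1,\dots,a_d$ be nonunits with $\dim A/(I+(a_1,\dots,a_i))\le d-i$ for all $i$. Then $a_1,\dots,a_d$ is congruent modulo $I$ to a system of parameters of $A$.*

*Proof.* Suppose $a_1,\dots,a_{i-1}$ have been adjusted to be part of a system of parameters. Only finitely many primes $\mathfrak p$ with $\dim A/\mathfrak p=d-i+1$ contain them, and none contains $I+(a_i)$. By the coset form of prime avoidance, some element of $a_i+I$ avoids all of these primes. ∎

In particular, systems of parameters lift along surjections of local rings of the same dimension.

Completion does not change $H$ or its submodules. It induces a bijection on parameter ideals and commutes with the closures in Theorems A–C. **In the proofs of these theorems we therefore assume that $R$ is complete.**

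We use three classical facts about a finitely generated module $M$ of dimension $d$.

* Serre's formula: $e(\mathfrak q;M)=\sum_j(-1)^{d-j}\ell H^j(x;M)$. Also $\ell(M/\mathfrak qM)-e(\mathfrak q;M)\ge0$.
* This difference is bounded if and only if $M$ is generalized Cohen–Macaulay, meaning that $H^i_{\mathfrak m}(M)$ has finite length for $i<d$ [CST]. By definition, it is constant if and only if $M$ is Buchsbaum.
* $R$ is Buchsbaum if $\mathfrak m\big((x_1,\dots,x_{d-1}):x_d\big)\subseteq(x_1,\dots,x_{d-1})$ for every system of parameters [SV, Proposition I.1.10].

## 3. A Koszul criterion for splitting

Let $T$ be a bounded complex of $P$-modules with finite length cohomology. Write $T^{[a,b]}=\tau^{\ge a}\tau^{\le b}T$ and
$$\chi^n(y;T)=\sum_{j\le n}(-1)^{n-j}\ell H^j(y;T).$$
For an element $z$ there are exact sequences
$$0\to H^{j-1}(y;T)/zH^{j-1}(y;T)\to H^j(y,z;T)\to(0:_{H^j(y;T)}z)\to0.\tag{3.1}$$
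On a module of finite length, the kernel and cokernel of $z$ have equal length. The alternating sum therefore telescopes:
$$\chi^n(y,z;T)=\ell\big(0:_{H^n(y;T)}z\big).\tag{3.2}$$
Koszul cohomology is unchanged by permuting the sequence. So replacing any entry by $0$ cannot decrease $\chi^n$. In particular, among sequences of a fixed length, $\chi^n$ attains its maximum at the zero sequence.

**Proposition 3.1.** *For $n\in\mathbb Z$ and $s\ge0$ the following are equivalent.*

(i) *$T^{[n-s,n]}$ splits.*

(ii) *$\mathfrak nH^n(y;T)=0$ for every sequence $y$ of $s$ elements of $\mathfrak n$.*

(iii) *$\chi^n(y;T)$ is the same for all sequences $y$ of $s+1$ elements of $\mathfrak n$.*

*Proof.* By (3.2), $\chi^n(y,z;T)=\chi^n(y,0;T)$ if and only if $z$ kills $H^n(y;T)$. Replacing entries by zero one at a time gives (ii)⇔(iii).

If $y$ has length $s$, then $H^n(y;T)=H^n(y;T^{[n-s,n]})$ for degree reasons. This gives (i)⇒(ii).

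Assume (ii). After truncating and shifting, we may assume $n=s$ and $T=T^{[0,s]}$. Let $y$ have length $t$, where $t\le j\le s$. Then $H^j(y;T)$ is a direct summand of $H^s(y,0,\dots,0;T)$, with $s-t$ zeros, so it is killed by $\mathfrak n$. In particular $\mathfrak nH^j(T)=0$. Repeated use of (3.1) now shows that
$$H^j(y;T)\to H^j(T)\ \text{ is onto whenever $y$ has length at most } j+1.\tag{3.3}$$

We prove by induction on $j\le s$ that $\tau^{\le j}T$ splits. Suppose $Y=\tau^{<j}T$ splits; this is trivial for $j=0$. Let $u=u_1,\dots,u_r$ be a regular system of parameters of $P$. For each subsequence $u_I$, the triangle $Y\to\tau^{\le j}T\to H^j(T)[-j]$ gives an exact sequence
$$H^j(u_I;T)=H^j(u_I;\tau^{\le j}T)\to H^j(T)\xrightarrow{\ \delta_I\ }H^{j+1}(u_I;Y).$$
These sequences are compatible with the projections $K^\bullet(u)\to K^\bullet(u_I)$. By (3.3), $\delta_I=0$ for $|I|\le j+1$.

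The map
$$H^{j+1}(u;Y)\to\prod_{|I|\le j+1}H^{j+1}(u_I;Y)$$
is injective. Indeed, it suffices to check this for $Y=k[-i]$ with $i\ge0$. The source then has a basis indexed by the subsets of $\{1,\dots,r\}$ of size $j+1-i\le j+1$. The $I$-th projection reads off the coordinates indexed by subsets of $I$.

Hence $\delta_{\{1,\dots,r\}}=0$. This says that
$$\operatorname{Hom}_{D(P)}(k[-j],\tau^{\le j}T)=H^j(u;\tau^{\le j}T)\to H^j(T)$$
is onto. Lifting a basis of $H^j(T)$ gives an isomorphism $Y\oplus H^j(T)[-j]\to\tau^{\le j}T$ in $D(P)$. ∎

For complexes of $R$-modules, condition (ii) shows that splitting does not depend on the choice of $P$.

**Lemma 3.2.** *Let $T$ be a bounded complex of $R$-modules with finite length cohomology. For every sequence $y$ of $d$ elements of $\mathfrak m$ there is a system of parameters $x$ with $H^j(x;T)\cong H^j(y;T)$ for all $j$. For $y=0$, any system of parameters in a sufficiently high power of $\mathfrak m$ will do.*

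*Proof.* The product of the annihilators of the cohomology modules kills $T$ in $D(R)$. Hence some power $\mathfrak m^t$, $t\geq1$, does. Elements congruent modulo $\mathfrak m^t$ define the same endomorphism of $T$, so they have isomorphic cones. Changing one entry at a time, we see that $K^\bullet(y)\otimes T$ depends up to isomorphism only on $y$ modulo $\mathfrak m^t$. Apply Lemma 2.2 with $I=\mathfrak m^t$. ∎

Thus conditions (ii) and (iii) on sequences of length $d$ can be tested on systems of parameters. We recover Schenzel's criterion [Sch].

**Corollary 3.3.** *A finitely generated $R$-module $M$ with full support is Buchsbaum if and only if $T_0(M)$ splits.*

*Proof.* Either condition implies that $T_0(M)$ has finite length cohomology. By (2.1) and Serre's formula,
$$\ell(M/\mathfrak qM)-e(\mathfrak q;M)=\chi^{d-1}(x;T_0(M)).$$
Apply Proposition 3.1 with $n=s=d-1$. ∎

## 4. A finite model for the closure, and the proof of Theorem A

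Let $A$ be the quotient of $P$ by a maximal regular sequence in $\ker(P\to R)$; we may take $P$ complete. Then $A$ is a complete Gorenstein local ring of dimension $d$ mapping onto $R$. By Lemma 2.2, the parameter ideals of $R$ are exactly the ideals $QR$ with $Q$ a parameter ideal of $A$. Below, $e(Q;-)$ is the $d$-dimensional multiplicity, which vanishes on modules of smaller dimension.

**Proposition 4.1.** *For every $N\subseteq H$ there is an exact sequence of finitely generated $A$-modules*
$$0\to Z\to R\xrightarrow{f}G\to C\to0$$
*such that $G$ is free, $A$ is a direct summand of $C$, and $\ker H^d_{\mathfrak m}(f)=N$. For every parameter ideal $Q$ of $A$, with $\mathfrak q=QR$, we have $\mathfrak q_n^N=f^{-1}(Q^nG)$ and*
$$e(\mathfrak q)-\ell(R/\mathfrak q^N)=e(Q;Z)+\big(\ell(C/QC)-e(Q;C)\big)\ \ge0,\tag{4.1}$$
$$e_0^N(\mathfrak q)=e(\mathfrak q)-e(Q;Z),\qquad e_i^N(\mathfrak q)=-e_i(Q;C)\quad(1\le i\le d).\tag{4.2}$$

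*Proof.* The top local cohomology $E$ of $A$ is the injective hull of $k$. The module $H/N$ is Artinian, so it embeds in some $E^m$. Since $H=R\otimes_AE$ and $\operatorname{End}_A(E)=A$, taking top local cohomology gives a bijection
$$\operatorname{Hom}_A(R,A^m)\to\operatorname{Hom}_A(H,E^m).$$
So the composite $H\to H/N\hookrightarrow E^m$ is induced by a map $f_0:R\to A^m$. Take $G=A^m\oplus A$ and $f=(f_0,0)$.

Lemma 2.1 gives $\mathfrak q_n^N=f^{-1}(Q^nG)$. Hence the sequence
$$0\to R/\mathfrak q^N_{n+1}\to G/Q^{n+1}G\to C/Q^{n+1}C\to0$$
is exact. As $G$ is maximal Cohen–Macaulay,
$$\ell(R/\mathfrak q^N_{n+1})=e(Q;G)\binom{n+d}{d}-\ell(C/Q^{n+1}C)\qquad(n\ge0).$$
Also $e(Q;G)-e(Q;C)=e(\mathfrak q)-e(Q;Z)$. Taking $n=0$ gives (4.1). Taking $n\gg0$ gives the existence of the coefficients $e_i^N$ and (4.2). ∎

Two minimal generating sets of $\mathfrak q$ differ by an element of $\mathrm{GL}_d(R)$, which lifts to $\mathrm{GL}_d(A)$. They therefore lift to generating sets of the same $Q$. So $\mathfrak q_n^N$ does not depend on the generators.

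We will also use the identity
$$\ell(\mathfrak q^N/\mathfrak q)=\big(\ell(R/\mathfrak q)-e(\mathfrak q)\big)+\big(e(\mathfrak q)-\ell(R/\mathfrak q^N)\big),\tag{4.3}$$
in which both summands are nonnegative.

**Lemma 4.2.** *The complex $T_N$ has finite length cohomology in each of the following cases.*

(i) *$\ell(\mathfrak q^N/\mathfrak q)$ is bounded.*

(ii) *$R$ is unmixed and $e(\mathfrak q)-\ell(R/\mathfrak q^N)$ is bounded.*

(iii) *Condition (3) or (4) holds.*

*Proof.* The module $N$ is the increasing union of the images of $\mathfrak q(n)^N/\mathfrak q(n)$.

(i) It follows that $N$ has finite length. By (4.3), $R$ is generalized Cohen–Macaulay.

(ii) Both terms on the right of (4.1) are bounded. Since $e(Q(n);Z)=n^de(Q;Z)$, we get $\dim Z<d$, and so $Z=0$. Also $C$ is generalized Cohen–Macaulay. The sequence $0\to R\to G\to C\to0$ gives $H^i(T_N)\cong H^{i-1}_{\mathfrak m}(C)$ for $i\le d$, and these modules have finite length.

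(iii) The cohomology of $T_N$ is Artinian, which settles the case of (4). If (3) holds, then $\mathfrak mN=0$, so $N$ has finite length. Put $J=(x_1,\dots,x_{d-1})$. For all $n$ we have $J:x_d\subseteq(J,x_d^n)^{\lim}\subseteq(J,x_d^n)^N$. Hence
$$\mathfrak m(J:x_d)\subseteq\bigcap_n(J,x_d^n)=J.$$
So $R$ is Buchsbaum, and thus generalized Cohen–Macaulay. (This last argument also appears in [GMMQS].) ∎

**Proof of Theorem A.** Write $T=T_N$. By (2.1) and Serre's formula,
$$
\begin{gathered}
\mathfrak q^N/\mathfrak q=H^d(x;T),\\
e(\mathfrak q)-\ell(R/\mathfrak q^N)=\chi^d(x;T),\qquad
\ell(R/\mathfrak q)-e(\mathfrak q)=\chi^{d-1}(x;T).
\end{gathered}
$$
Suppose first that $T$ has finite length cohomology. Section 3 then gives the following.

* Condition (3) holds if and only if $T^{[0,d]}=T$ splits. (Take $n=s=d$.)
* Condition (1) holds if and only if $T^{[1,d]}$ splits. (Take $n=d$ and $s=d-1$.)
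* $R$ is Buchsbaum if and only if $T^{[0,d-1]}$ splits.
* Both summands in (4.3) attain their maxima at every $\mathfrak q$ in a high power of $\mathfrak m$. So (2) holds if and only if both summands are constant.

By Lemma 4.2, each of (2), (3) and (4) forces $T$ to have finite length cohomology. Truncations of a split complex split. Hence (4)⇔(3)⇒(2), and (2) implies both (1) and the Buchsbaum property. The converse of the last implication follows from (4.3). This proves (a).

If $\operatorname{depth}R>0$, then $T\cong T^{[1,d]}$, so (2)⇒(4). If $R$ is unmixed, then it has positive depth, and (1) forces finite length cohomology by Lemma 4.2(ii). So (1)⇒(4). This proves (b).

For (c), note that $H^d_{\mathfrak m}(R/U)=H$. Hence $\mathfrak q^N$ is the preimage of $(\mathfrak q(R/U))^N$. Also $e(\mathfrak q;R/U)=e(\mathfrak q)$, and parameter ideals of $R/U$ lift to $R$. So (1) holds for $R$ if and only if it holds for the unmixed ring $R/U$. Now apply (b). ∎

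## 5. The first Hilbert coefficient

We use the following theorem of Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos.

**Theorem 5.1** ([G+, Corollary 2.3 and Theorems 3.4, 4.5, 5.5]). *Let $M$ be a finitely generated module of dimension $d\ge2$ over a complete Noetherian local ring. Let $U_M$ be its largest submodule of dimension less than $d$, and let $Q$ range over the parameter ideals for $M$. Then $e_1(Q;M)\le0$. Moreover:*

* *for any given $Q$, $e_1(Q;M)=0$ if and only if $\dim U_M\le d-2$ and $M/U_M$ is Cohen–Macaulay;*
* *$e_1(Q;M)$ is bounded if and only if $\dim U_M\le d-2$ and $M/U_M$ is generalized Cohen–Macaulay;*
* *$e_1(Q;M)$ is constant if and only if $\dim U_M\le d-2$ and $M/U_M$ is Buchsbaum.*

**Proof of Theorem B.** Take the sequence of Proposition 4.1. The hypothesis on $e_0^N$ and (4.2) give $\dim Z<d$. As $R$ is unmixed, $Z=0$, and we regard $R$ as a submodule of $G$.

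Since $A$ is a summand of $C$, the parameter ideals for $C$ are exactly those of $A$. By (4.2), the numbers $e_1^N(\mathfrak q)$ are exactly the numbers $-e_1(Q;C)$.

If $d=1$, then $S=R$ is Cohen–Macaulay and
$$e_1^N(\mathfrak q)=-e_1(Q;C)=\ell H^0_{\mathfrak m}(C)=\ell(N).$$
This proves the theorem in that case. Assume now that $d\geq2$. Nonnegativity follows from Theorem 5.1.

Let $L$ be the largest submodule of $C$ of dimension at most $d-2$. Let $S'\subseteq G$ be its preimage, and put $C'=C/L=G/S'$.

*Step 1: $S'=S$.* The module $S'\subseteq G$ is unmixed, and $\dim S'/R\le d-2$. Let $I=\ker(A\to R)$. Then $IS'$ vanishes at all minimal primes of $A$ and lies in $G$, so it is zero. Thus $S'$ is an $R$-module.

The module $C'$ has no associated prime of height at least two. By the depth lemma, $\operatorname{depth}S'_{\mathfrak p}\ge2$ at every prime of height at least two. So $S'$ is a finite unmixed $(S_2)$ module which contains $R$ and agrees with it in codimension one. These properties characterize the $S_2$-ification.

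*Step 2: $T_N(S)\cong T_0(C')[-1]$ in $D(A)$.* The sequence $0\to S\to G\to C'\to0$ gives a triangle
$$\mathbf R\Gamma_{\mathfrak m}C'[-1]\to\mathbf R\Gamma_{\mathfrak m}S\to H^d_{\mathfrak m}(G)[-d]\xrightarrow{+1}.$$
The second map factors through $(H/N)[-d]$, and $H/N\to H^d_{\mathfrak m}(G)$ is injective. We obtain a map $T_N(S)\to\mathbf R\Gamma_{\mathfrak m}C'[-1]$ which is an isomorphism on cohomology in degrees at most $d$. This proves the claim.

*Step 3.* If $\dim U_C\le d-2$, then $U_C=L$. Conversely, if $C'$ is generalized Cohen–Macaulay, then its lower-dimensional submodule $U_C/L$ has finite length, so again $U_C=L$.

Theorem 5.1 therefore says that $e_1^N$ is zero, bounded, or constant exactly when $C'$ is Cohen–Macaulay, generalized Cohen–Macaulay, or Buchsbaum, respectively. By Step 2 and Corollary 3.3 (over $A$), these conditions say respectively that $T_N(S)$ is zero, has finite length cohomology, or splits. Finally, $T_N(S)=0$ means that $S$ is Cohen–Macaulay and $N=0$. ∎

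**Proof of Corollaries 1 and 2.** In both cases $\widehat R$ is reduced and $(S_2)$. A catenary $(S_2)$ local ring is equidimensional, so $\widehat R$ is unmixed and $S=\widehat R$. By Section 2, the filtration in question is $\mathfrak q_n^N$, where $N=0^*_H$ or $N=\ker(H\to H^d_{\mathfrak m}(B))$.

In both cases $\mathfrak q^N\subseteq\overline{\mathfrak q}$ for all $\mathfrak q$. The module $Z$ of Proposition 4.1 lies in every $\mathfrak q^N\widehat R$. Hence
$$Z\subseteq\bigcap_n\overline{\mathfrak m^n\widehat R}=0.$$
By (4.2), $e_0^N(\mathfrak q)=e(\mathfrak q)$, so Theorem B applies.

Part (a) of Theorem B gives Corollary 2. It also gives Corollary 1(a), because an excellent local ring is F-rational exactly when it is Cohen–Macaulay and $0^*_H=0$.

By [GN, Theorem 1.1], an equidimensional excellent local ring is F-rational on the punctured spectrum exactly when it is generalized Cohen–Macaulay and $0^*_H$ has finite length. This gives Corollary 1(b). Theorems B(c) and A(b) give Corollary 1(c). ∎

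## 6. Frobenius closure

Let $R$ have characteristic $p$. Put $B=\varinjlim(R\xrightarrow{F}R\xrightarrow{F}\cdots)$ and
$$N=0^F_H=\ker\big(H\to H^d_{\mathfrak m}(B)\big).$$
Then $I^F=I^B$ for every ideal $I$. Let $W$ be the kernel of $B\to B/\mathfrak qB\to H^d_{\mathfrak m}(B)$. This ideal of $B$ contains $\mathfrak q^{\lim}B$ and contracts to $\mathfrak q^N$. Thus
$$\mathfrak q^{\lim}\subseteq\mathfrak q^F+\mathfrak q^{\lim}\subseteq(\mathfrak q^{\lim})^F\subseteq\mathfrak q^N.\tag{6.1}$$

**Lemma 6.1.** *If $R$ is Buchsbaum, then $(\mathfrak q^{\lim})^F=\mathfrak q^N$. If in addition $k$ is perfect or $R$ is weakly F-nilpotent, then $\mathfrak q^F+\mathfrak q^{\lim}=\mathfrak q^N$.*

*Proof.* Fix $i<d$. Then $V=H^i_{\mathfrak m}(R)$ is a finite-dimensional $k$-vector space, and $H^i_{\mathfrak m}(B)=\varinjlim(V,F)$. The $k$-spans $V_e$ of $F^e(V)$ form a decreasing chain, which stabilizes.

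An element $v$ at stage $j$ of the limit equals $F^e(v)$ at stage $j+e$. For large $e$ we have $F^e(v)\in V_e=V_{j+e}$. Hence the image of $H^i_{\mathfrak m}(R)$ generates $H^i_{\mathfrak m}(B)$ over $B$. In particular, $\mathfrak mH^i_{\mathfrak m}(B)=0$.

Under either additional hypothesis, $H^i_{\mathfrak m}(R)\to H^i_{\mathfrak m}(B)$ is onto. Indeed, if $k$ is perfect then $V_{j+e}=F^{j+e}(V)$, and if $R$ is weakly F-nilpotent then the target is zero.

Let $X=T_0(R)$ and $Y=T_0(B)$. For $i<d$ there is a commutative diagram with exact rows, whose bottom row is $B$-linear:
$$
\begin{array}{ccccc}
H^d(x;\tau^{<i}X)&\to&H^d(x;\tau^{\le i}X)&\twoheadrightarrow&H^i_{\mathfrak m}(R)^{\oplus\binom di}\\
\downarrow&&\downarrow&&\downarrow\\
H^d(x;\tau^{<i}Y)&\to&H^d(x;\tau^{\le i}Y)&\to&H^i_{\mathfrak m}(B)^{\oplus\binom di}.
\end{array}
$$
The top right map is onto because $X$ splits. By induction on $i$, the image of the middle vertical map generates its target over $B$. Under either additional hypothesis, the same induction shows that this map is onto.

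For $i=d-1$, the middle map is $\mathfrak q^{\lim}/\mathfrak q\to W/\mathfrak qB$, by (2.1). Generation gives $W=\mathfrak q^{\lim}B$, which is the first claim. If the map is onto and $r\in\mathfrak q^N$, there is $r'\in\mathfrak q^{\lim}$ such that $r-r'$ maps into $\mathfrak qB$. Then $r-r'\in\mathfrak q^F$, which gives the second claim. ∎

**Proof of Theorem C(a),(b).** Let $\mathfrak q^c$ denote either $(\mathfrak q^{\lim})^F$ or $\mathfrak q^F+\mathfrak q^{\lim}$.

*Claim: if (1) or (2) holds for $\mathfrak q^c$, then $\mathfrak q^c=\mathfrak q^N$ for all $\mathfrak q$.*

Let $\varphi_c(\mathfrak q)$ be the function assumed constant. Let $\varphi_0$ and $\varphi_N$ be the corresponding functions for $\mathfrak q^{\lim}$ and $\mathfrak q^N$. Then
$$\varphi_c(\mathfrak q)=\varphi_0(\mathfrak q)+\ell(\mathfrak q^c/\mathfrak q^{\lim}).$$
Both terms are nonnegative, hence bounded. By Lemma 4.2 applied to the zero submodule, $R$ is generalized Cohen–Macaulay.

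Put $\pi=x_1\cdots x_d$. If $F^e$ kills $[r/\pi^m]$, then $(\pi^tr)^{p^e}\in\mathfrak q(m+t)^{[p^e]}$ for $t\gg0$. So $N$ is the increasing union of the images of the ideals $\mathfrak q(n)^F$. These images have length at most $\ell(\mathfrak q(n)^c/\mathfrak q(n)^{\lim})$, which is bounded. Therefore $N$ has finite length, and $\mathfrak q(n)^c=\mathfrak q(n)^N$ for $n\gg0$.

As in the proof of Theorem A, $\varphi_N$ attains its maximum at $\mathfrak q(n)$ for $n\gg0$. Thus
$$\varphi_c(\mathfrak q)\le\varphi_N(\mathfrak q)\le\varphi_N(\mathfrak q(n))=\varphi_c(\mathfrak q(n))=\varphi_c(\mathfrak q).$$
Since $\varphi_N(\mathfrak q)-\varphi_c(\mathfrak q)=\ell(\mathfrak q^N/\mathfrak q^c)$, the claim follows.

By the claim and Theorem A, each of (1) and (2) for $\mathfrak q^c$ implies all four conditions. By Theorem A and (6.1), (4) implies (3) for $\mathfrak q^c$.

Finally, (3) for $\mathfrak q^c$ gives $\mathfrak m\mathfrak q^{\lim}\subseteq\mathfrak q$ for all $\mathfrak q$, so $R$ is Buchsbaum. In case (a), and under either additional hypothesis in (b), Lemma 6.1 gives $\mathfrak q^c=\mathfrak q^N$. Theorem A then yields the other three conditions. ∎

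**Proof of Theorem C(c).** Let $k=\mathbb F_2(a,b)$, with $a,b$ indeterminates. Put
$$D=k[[u,v]],\qquad D'=k(\sqrt a,\sqrt b)[[u,v]],\qquad z=\sqrt a\,u+\sqrt b\,v.$$
Since $z^2\in D$, the module $D_1=D\oplus Dz$ is a subring of $D'$. Let
$$S=D_1\times D,\qquad R=k+(\mathfrak m_{D_1}\times\mathfrak m_D)\subseteq S.$$
The ring $R$ is complete, reduced, equidimensional and F-finite, of dimension two. The ring $S$ is Cohen–Macaulay and $S/R\cong k$. So $T_0\cong k[-1]$, $R$ is Buchsbaum, $H=H^2_{\mathfrak m}(S)$, and $\mathfrak q^{\lim}=\mathfrak qS$.

The rings $D$ and $D'$ are regular, and squares of elements of $D'$ lie in $D_1$. Hence $N$ is the kernel of $H^2_{(u,v)}(D_1)\to H^2_{(u,v)}(D')$. Using the $D$-basis $1,\sqrt a,\sqrt b,\sqrt{ab}$ of $D'$, we find
$$N=\{\xi z:\ \xi\in H^2_{(u,v)}(D),\ u\xi=v\xi=0\}=k\cdot[z/uv].$$

For any $\mathfrak q$ we have $S/\mathfrak qS\cong(0:_H\mathfrak q)\supseteq N$. So a generator of $N$ has the form $[(s,0)/x_1x_2]$ with $s\in D_1$. This class dies in the local cohomology of $D'$, so $s$ is not a unit, and $(s,0)\in R$. Thus $\ell(\mathfrak q^N/\mathfrak q^{\lim})=1$ for all $\mathfrak q$. Since $T_0$ splits, $\ell(\mathfrak q^{\lim}/\mathfrak q)$ is constant. By Theorem A, (4) holds.

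Now take $\mathfrak q=((u,u),(v,v))$ and $r=(r_1,r_2)\in\mathfrak q^F$. For some $e$,
$$r^{2^e}=c_1(u,u)^{2^e}+c_2(v,v)^{2^e}\qquad\text{with }c_i\in R.$$
The two components of each $c_i$ have the same constant term. Comparing forms of degree $2^e$ shows that $r_1$ and $r_2$ have the same linear part in $D'$. This linear part lies in $ku+kv$, so $r_1\in(u,v)D_1$ and $r\in\mathfrak qS$.

Hence $\mathfrak q^F+\mathfrak q^{\lim}=\mathfrak q^{\lim}\ne\mathfrak q^N$. By the claim above, (1) and (2) fail for $\mathfrak q^F+\mathfrak q^{\lim}$. ∎

## 7. Why splitting is taken over a regular ring

The proof in [MQ1] obtains its splitting over a regular ring, by identifying a Koszul complex with $\mathbf R\mathrm{Hom}_P(k,-)$. Splitting in $D(R)$ is a stronger condition. The following example shows that Theorem A(a) would be false with that reading, even for tight closure.

Let $D=k[[u,v]]$ have characteristic $p$, and put $J=(u^2,v)$ and $w=u^2v$. The module $J^2/J^3$ is free over $D/J=k[u]/(u^2)$, with basis $u^4,w,v^2$. Let $\lambda:J^2\to D/J$ be the $w$-coordinate, and let $\beta(a,b)\in k$ be the coefficient of $u$ in $\lambda(a)\lambda(b)$.

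Give $R=k\oplus J^2\oplus k\epsilon$ the $k$-algebra structure with
$$\epsilon*(J^2\oplus k\epsilon)=0,\qquad a*b=ab+\beta(a,b)\epsilon\quad(a,b\in J^2).$$
It is associative because $\lambda(J^4)=0$. The ring $R$ is complete local, and $R_{\rm red}=k+J^2$ has finite colength in $D$. So $H^0_{\mathfrak m}(R)=k\epsilon$, $H^1_{\mathfrak m}(R)=D/R_{\rm red}$, and $0^*_H=0$.

For $s\in D$ define $\phi_s:\mathfrak m\to J^2\subseteq R$ by $\phi_s(a)=s\bar a$, where $\bar a$ is the image of $a$ in $R_{\rm red}$. As $\lambda$ is $D$-linear, $a*\phi_s(b)=b*\phi_s(a)$. For generators $y$ of $\mathfrak m$, the tuple $(\phi_s(y_i))$ is therefore a Koszul cocycle mapping to the class of $s$. So $H^i(y;R)\to H^i_{\mathfrak m}(R)$ is onto for $i=0,1$. As at the end of the proof of Proposition 3.1, $T_0$ splits over $P$. Hence $\mathfrak m\mathfrak q^*\subseteq\mathfrak q$ for all $\mathfrak q$.

A splitting in $D(R)$ would make $\operatorname{Ext}^1_R(k,R)\to H^1_{\mathfrak m}(R)$ surjective. There would then be an $R$-linear map $\phi:\mathfrak m\to R$ congruent to $\phi_u$ modulo $\epsilon$. This is impossible, because $w*w=u^4*v^2$, whereas
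$$w*\phi(w)=uw^2+\epsilon\ne uw^2=u^4*\phi(v^2).$$
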